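\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\textbf{Gradient Estimates for Nonlinear Diffusion Semigroups
without Coupling}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, with smaller constants, of Song's gradient
estimates for semi-linear PDEs and for semigroups of SDEs driven by
$G$-Brownian motion. The first estimate follows from a Bernstein-type
inequality $u^2+\alpha(t)|Du|^2\le M^2$. The second follows from the
linear case of the first, because this inequality is preserved by
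pointwise maxima.
\end{abstract}

\textbf{MSC-classification}: 35K55, 60H10, 60J60

\section{Introduction}

A non-degenerate diffusion semigroup turns bounded functions into
Lipschitz functions, with a constant of order $t^{-1/2}$ for small $t$.
Probabilistic proofs go through derivative formulas, as in \cite{EL} for
linear equations and \cite{FT} for backward SDEs, or through couplings.

Song \cite{Song} proved explicit estimates of this kind in two nonlinear
settings: backward SDEs (his Theorem 3.1) and SDEs driven by
$G$-Brownian motion (his Theorem 4.1). He adapts the coupling of Wang
\cite{Wang}, whose drift is singular at the terminal time. This requires
exponential moment bounds and, in the second setting, quasi-continuous
stopping times and a Girsanov theorem for unbounded drifts under
$G$-expectation. Yang \cite{Yang} developed that method further.
Porretta and Priola \cite{PoPr} obtain bounds of order
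$(t\wedge1)^{-1/2}$, for much rougher coefficients, by doubling the
variables in the viscosity formulation. More recently, Zhao and Zhao used
reflection coupling to get Lipschitz bounds for $G$-SDEs with additive
noise \cite{ZZ1}, and Krylov--Safonov theory to get H\"older regularity
for multiplicative noise \cite{ZZ2}.

The proof below uses no coupling, stopping time, viscosity solution or
parabolic regularity theory. It rests on one observation. If several
functions satisfy
\begin{equation}\label{idea}
f^2+\alpha|Df|^2\le M^2,
\end{equation}
then so does their maximum. Each linear diffusion semigroup preserves
(\ref{idea}) and increases $\alpha$, starting from $\alpha=0$. The
nonlinear semigroup is a limit of linear steps alternating with maxima,
so it does the same.

The two ingredients are classical. The expression in (\ref{idea}) is
Bernstein's auxiliary function. For linear semigroups, Lemma
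\ref{bernstein} is a form of the reverse Poincar\'e inequality (see
\cite{BGL}), and it is proved from the derivative flow and an energy
estimate, in the spirit of \cite{EL,FT}. The approximation by maxima is
Nisio's \cite{Nisio}; see also \cite{Krylov}, and \cite{NR}, where
Lipschitz bounds on the initial data are carried through it. Bernstein's
method has also been applied directly to fully nonlinear equations, for
instance in \cite{Barles,CDV}. The contribution here is to carry
(\ref{idea}) through Nisio's scheme, so that the fully nonlinear equation
is never used.

Section 2 fixes notation. Section 3 treats backward SDEs, and Section 4
treats the $G$-expectation. Theorems \ref{main1} and \ref{main2} contain
the two main theorems of \cite{Song}.

\section{Notation and the $G$-expectation}

We write $|\cdot|$ for the Euclidean norm of a vector and the
Hilbert--Schmidt norm of a matrix. The latter is the norm in which
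$L_\sigma$ is used in \cite{Song}. As in that paper,
$\varphi\in C_b(\R^d)$ and $T>0$. For $L\ge0$ put
\[
\tau_L(t)=\int_0^te^{-Lr}dr,\qquad\mbox{so that}\quad
\tau_L(t)=(1-e^{-Lt})/L\quad\mbox{if } L>0 .
\]
Throughout, $W$ is a standard $d$-dimensional Brownian motion under $P$,
with augmented natural filtration $(\mathcal F_t)$.

A function is called \emph{smooth} if it is $C^\infty$ and all its
derivatives of positive order are bounded. Let $\eta_\varepsilon$ be a
$C^\infty$ probability density supported in the ball of radius
$\varepsilon$. If $F$ is Lipschitz, then $\eta_\varepsilon*F$ is smooth,
obeys the same Lipschitz bounds, and is uniformly within
$\varepsilon\,\mathrm{Lip}(F)$ of $F$. The functions
$\eta_\varepsilon*\varphi$ are smooth, are bounded by
$\|\varphi\|_\infty$, and tend to $\varphi$ locally uniformly.

Let $\Gamma$ be a bounded, closed, convex set of non-negative symmetric
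$d\times d$ matrices, and let
$G(A)=\frac12\sup_{\gamma\in\Gamma}\mathrm{tr}(A\gamma)$. Let
$\mathbb E$ be the $G$-expectation and $B$ the canonical $G$-Brownian
motion; see \cite{Peng}. Put $\Theta=\{\gamma^{1/2}:\gamma\in\Gamma\}$,
and let $\mathcal A$ be the set of $\Theta$-valued progressively
measurable processes. We need only the following representation.

\begin{theorem}[\cite{DHP}]\label{rep}
For every $\xi\in L^1_G(\Omega_T)$,
\[
\mathbb E[\xi]=\sup_{a\in\mathcal A}E_{P_a}[\xi],
\qquad\mbox{where $P_a$ is the law of }\int_0^\cdot a_t\,dW_t .
\]
\end{theorem}

Under each $P_a$ the $G$-stochastic integral agrees with the It\^o
integral. This is clear for step processes and passes to their limits.

\section{Gradient Estimates for Semi-linear PDEs}

Consider the system
\begin{align}
X_t&=x+\int_0^t\sigma(X_r)\,dW_r+\int_0^tb(X_r)\,dr,\label{sde}\\
Y_t&=\varphi(X_T)+\int_t^Tg(Y_r,Z_r)\,dr-\int_t^TZ_r\cdot dW_r,
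\label{bsde}
\end{align}
and put $u(T,x)=Y_0$. This is the probabilistic solution of
\[
\partial_tu=\tfrac12\mathrm{tr}[\sigma\sigma^*D^2u]+b\cdot Du
+g(u,\sigma^*Du),\qquad u(0,\cdot)=\varphi .
\]

\noindent Hypothesis (\textbf{P}).

(i) $|\sigma(x)-\sigma(x')|\le L_\sigma|x-x'|$ and
$|b(x)-b(x')|\le L_b|x-x'|$.

(ii) $\sigma(x)$ is symmetric and
$\lambda_\sigma I\le\sigma(x)\le\Lambda_\sigma I$, with
$\lambda_\sigma>0$.

(iii) $|g(y,z)-g(y',z')|\le K_g|y-y'|+L_g|z-z'|$, with $K_g,L_g\ge0$.

\medskip
In this section,
\[
\mu=K_g+4L_g^2,\qquad L=2L_b+2L_gL_\sigma+L_\sigma^2 .
\]

\begin{theorem}\label{main1}
Under Hypothesis (\textbf{P}), for all $x,y\in\R^d$,
\[
|u(T,x)-u(T,y)|\le\frac{\sqrt2}{\lambda_\sigma}\,
\frac{e^{\mu T}\|\varphi\|_\infty}{\sqrt{\tau_L(T)}}\,|x-y| .
\]
\end{theorem}

\begin{remark}\rm
Theorem 3.1 of \cite{Song} has the same $\mu$. It has
$\|\varphi\|_\infty+|g(0,0)|/\mu$ in place of $\|\varphi\|_\infty$, and
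$L+3L_\sigma^2$ in place of $L$. Since $\tau_L(T)$ decreases in $L$, that
theorem follows with $C=\sqrt2/\lambda_\sigma$. This is smaller than the
explicit constant in \cite[Remark 3.2]{Song}. The case $g=0$ gives
\cite[Corollary 3.3]{Song}.
\end{remark}

\subsection{Smooth Coefficients}

In this subsection we drop the symmetry of $\sigma$ and assume the
following.

\medskip
\noindent Hypothesis (\textbf{S}). The functions $\sigma,b,g$ are smooth
and satisfy (i) and (iii). Moreover $\sigma$ is bounded, and
$|\sigma(x)^*p|\ge\lambda_\sigma|p|$ for all $x,p\in\R^d$.

\medskip
Let $f$ be bounded and smooth. Let $(X,Y,Z)$ solve
(\ref{sde})--(\ref{bsde}) with $f$ in place of $\varphi$, and put
$v(T,x)=Y_0$. We recall the standard result on differentiation with
respect to the starting point. It holds without ellipticity and involves
no smoothing effect.

\begin{proposition}[{\cite[Sections 2 and 3]{PP92}}]\label{diff}
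The function $v$ is $C^{1,2}$. With $p_t=Dv(T-t,X_t)$,
\[
Y_t=v(T-t,X_t),\qquad Z_t=\sigma(X_t)^*p_t .
\]
The triple $(X,Y,Z)$ has a derivative $(X',Y',Z')$ with respect to $x$ in
each direction $e$. It satisfies $X'_0=e$, $Y'_t=p_t\cdot X'_t$ and
\begin{align*}
dX'_t&=\partial_{X'_t}\sigma(X_t)\,dW_t+\partial_{X'_t}b(X_t)\,dt,\\
dY'_t&=-(g_yY'_t+g_z\cdot Z'_t)\,dt+Z'_t\cdot dW_t .
\end{align*}
Here $\partial_\xi$ is the derivative along $\xi$, and $g_y,g_z$ are
evaluated at $(Y_t,Z_t)$. The variables
$\sup_t(|X'_t|+|Y_t|+|Y'_t|)$ and $\int_0^T(|Z_t|^2+|Z'_t|^2)dt$ have
moments of all orders.
\end{proposition}

Put $\alpha(t)=\frac12\lambda_\sigma^2\tau_L(t)$, so that
\begin{equation}\label{alpha}
\alpha(0)=0,\qquad\alpha(s+T)=\alpha(T)+e^{-LT}\alpha(s).
\end{equation}
Let $c$ solve the ordinary equation $c_t=\int_t^Tg(c_r,0)\,dr$. Note that
$c=0$ if $g=0$.

\begin{lemma}\label{bernstein}
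Assume (\textbf{S}). If $s\ge0$ and $f^2+\alpha(s)|Df|^2\le M^2$ on
$\R^d$, then
\[
(v(T,x)-c_0)^2+\alpha(s+T)\,|Dv(T,x)|^2\le e^{2\mu T}M^2,
\qquad x\in\R^d .
\]
\end{lemma}

\begin{proof}
Since $|g_z|\le L_g$, the process $\tilde W_t=W_t-\int_0^tg_z\,dr$ is a
Brownian motion under a probability $Q$ whose density has moments of all
orders. (If $g=0$, then $Q=P$.) By the moment bounds in Proposition
\ref{diff}, all stochastic integrals below are $Q$-martingales.

\emph{The gradient.} Let $|e|=1$. Under $Q$, the drift of $|X'|^2$ is
\[
2X'\cdot\big(\partial_{X'}b+(\partial_{X'}\sigma)g_z\big)
+|\partial_{X'}\sigma|^2\le L|X'|^2,
\]
so $E_Q|X'_t|^2\le e^{Lt}$. Also $dY'=-g_yY'dt+Z'\cdot d\tilde W$, so
\[
p_0\cdot e=E_Q\big[e^{\int_0^tg_y\,dr}\,p_t\cdot X'_t\big].
\]
Apply the Cauchy--Schwarz inequality, use $|g_y|\le K_g\le\mu$, and
maximize over $e$:
\begin{equation}\label{grad}
e^{-Lt}|p_0|^2\le e^{2\mu t}E_Q|p_t|^2,\qquad 0\le t\le T .
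\end{equation}

\emph{The energy.} The process $R=Y-c$ satisfies
$dR=-H\,dt+Z\cdot d\tilde W$, where $H=g(Y,Z)-g(c,0)-g_z\cdot Z$. We have
\[
2|RH|\le2K_gR^2+4L_g|R||Z|\le2\mu R^2+\tfrac12|Z|^2 .
\]
It\^o's formula for $e^{2\mu t}R_t^2$ and the bound
$|Z_t|\ge\lambda_\sigma|p_t|$ therefore give
\begin{equation}\label{energy}
R_0^2+\frac{\lambda_\sigma^2}{2}\int_0^Te^{2\mu t}E_Q|p_t|^2dt
\le e^{2\mu T}E_Q[f(X_T)^2].
\end{equation}

By (\ref{grad}), the left side of (\ref{energy}) is at least
$R_0^2+\alpha(T)|p_0|^2$. Add $\alpha(s)$ times (\ref{grad}) at $t=T$,
where $p_T=Df(X_T)$. By (\ref{alpha}),
\[
R_0^2+\alpha(s+T)|p_0|^2\le
e^{2\mu T}E_Q\big[f(X_T)^2+\alpha(s)|Df(X_T)|^2\big]\le e^{2\mu T}M^2 .
\]
Since $R_0=v(T,x)-c_0$ and $p_0=Dv(T,x)$, this is the claim.
\end{proof}

\subsection{Proof of the Gradient Estimate}

\begin{proof}[Proof of Theorem \ref{main1}]
If $\sigma,b,g,\varphi$ are smooth, apply Lemma \ref{bernstein} with
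$f=\varphi$, $s=0$ and $M=\|\varphi\|_\infty$.

In general, convolve these four functions with $\eta_\varepsilon$. This
preserves (\textbf{P}) with the same constants and does not increase
$\|\varphi\|_\infty$. By Gronwall's lemma, $X^\varepsilon_T\to X_T$ in
$L^2$. Hence $\varphi_\varepsilon(X^\varepsilon_T)\to\varphi(X_T)$
boundedly in probability. The $L^2$ stability estimate for backward SDEs
\cite[Proposition 2.1]{EPQ} gives, with $C$ independent of $\varepsilon$,
\[
|Y^\varepsilon_0-Y_0|^2\le C\big(E|\varphi_\varepsilon(X^\varepsilon_T)
-\varphi(X_T)|^2+\|g_\varepsilon-g\|_\infty^2\big)\to0 .
\]
So the Lipschitz bound passes to the limit.
\end{proof}

\section{Gradient Estimates for Nonlinear Semigroups}

Now let $X^x$ solve
\[
dX_t=\sigma(X_t)\,dB_t+b(X_t)\,dt,\qquad X_0=x,
\]
where $B$ is the $G$-Brownian motion. Put
$u(T,x)=\mathbb E[\varphi(X^x_T)]$.

\medskip
\noindent Hypothesis (\textbf{G}). Parts (i) and (ii) of (\textbf{P})
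hold, and $\lambda_\Gamma^2I\le\gamma\le\Lambda_\Gamma^2I$ for all
$\gamma\in\Gamma$, with $\lambda_\Gamma>0$.

\medskip
In this section,
\[
L=2L_b+\Lambda_\Gamma^2L_\sigma^2,\qquad
\alpha(t)=\tfrac12\lambda_\sigma^2\lambda_\Gamma^2\,\tau_L(t).
\]

\begin{theorem}\label{main2}
Under Hypothesis (\textbf{G}), for all $x,y\in\R^d$,
\[
|u(T,x)-u(T,y)|\le\frac{\sqrt2}{\lambda_\sigma\lambda_\Gamma}\,
\frac{\|\varphi\|_\infty}{\sqrt{\tau_L(T)}}\,|x-y| .
\]
\end{theorem}

Theorem 4.1 of \cite{Song} is this inequality with the larger constant
$2\Lambda_\sigma^2/(\lambda_\sigma^3\lambda_\Gamma)$.

\subsection{Approximation by Linear Steps and Maxima}

Theorem \ref{rep} gives
\begin{equation}\label{control}
u(T,x)=\sup_{a\in\mathcal A}E[\varphi(X^{x,a}_T)],
\end{equation}
where $X^{x,a}$ solves the classical equation
$dX_t=\sigma(X_t)a_t\,dW_t+b(X_t)\,dt$, $X_0=x$. Gronwall's lemma gives
$\sup_aE|X^{x,a}_T|^2<\infty$. For a second pair $\tilde\sigma,\tilde b$
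satisfying (\textbf{G}) with the same constants, it also gives
\begin{equation}\label{stab}
E|X^{x,a}_T-\tilde X^{x,\tilde a}_T|^2\le
C\Big(\|\sigma-\tilde\sigma\|_\infty^2+\|b-\tilde b\|_\infty^2
+E\int_0^T|a_t-\tilde a_t|^2dt\Big),
\end{equation}
where $C$ depends only on $T$, $d$ and those constants.

For $\theta\in\Theta$, let $P^\theta_tf(x)=E[f(X^{x,\theta}_t)]$ be the
linear semigroup of the constant control $\theta$. For $n\ge1$, put
$h=T/n$, choose a finite $1/n$-net $\Theta_n\subset\Theta$, and define
\[
S_nf=\max_{\theta\in\Theta_n}P^\theta_hf .
\]
Clearly $\|S_nf-S_n\tilde f\|_\infty\le\|f-\tilde f\|_\infty$. The next
lemma is Nisio's approximation.

\begin{lemma}\label{nisio}
For every $x$, $\ u(T,x)=\lim_{n\to\infty}(S_n)^n\varphi(x)$.
\end{lemma}

\begin{proof}
Let $\mathcal A_n$ consist of the controls that, on each interval
$[kh,(k+1)h)$, equal an $\mathcal F_{kh}$-measurable variable
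$\theta_k\in\Theta_n$. Put $F_k=(S_n)^{n-k}\varphi$. For
$a\in\mathcal A_n$ and $X=X^{x,a}$, the Markov property gives
\[
E[F_{k+1}(X_{(k+1)h})\mid\mathcal F_{kh}]
=(P^{\theta_k}_hF_{k+1})(X_{kh})\le F_k(X_{kh}).
\]
Equality holds if each $\theta_k$ is chosen as the first maximizer in the
finite set $\Theta_n$. Hence
$(S_n)^n\varphi(x)=\max_{a\in\mathcal A_n}E[\varphi(X^{x,a}_T)]$.

Given $a\in\mathcal A$, let $\bar a^n$ be, on each grid interval, the
average of $a$ over the preceding one (and $0$ on the first). Then
$\bar a^n\to a$ in $L^2(dt\otimes dP)$. Let $a^n$ be the first nearest
point of $\Theta_n$ to $\bar a^n$. Then $a^n\in\mathcal A_n$ and
$|a^n-a|\le2|\bar a^n-a|+1/n$. By (\ref{stab}),
$E[\varphi(X^{x,a^n}_T)]\to E[\varphi(X^{x,a}_T)]$, and (\ref{control})
completes the proof.
\end{proof}

\subsection{Stability under Maxima}

Put $M=\|\varphi\|_\infty$. For $s\ge0$, let $\mathcal K_s$ be the set of
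smooth functions $f$ such that
\begin{equation}\label{K}
f^2+\alpha(s)|Df|^2\le M^2\quad\mbox{on }\R^d .
\end{equation}

\begin{lemma}\label{max}
Suppose that $\sigma,b$ are smooth and $f\in\mathcal K_s$. Then
\[
\eta_\varepsilon*S_nf\in\mathcal K_{s+h},\qquad
\|\eta_\varepsilon*S_nf-S_nf\|_\infty\le\varepsilon M/\sqrt{\alpha(h)} .
\]
\end{lemma}

\begin{proof}
For $\theta\in\Theta$, the coefficients $(\sigma\theta,b,0)$ satisfy
(\textbf{S}), with $L_\sigma$, $\lambda_\sigma$ replaced by
$\Lambda_\Gamma L_\sigma$, $\lambda_\Gamma\lambda_\sigma$ and with
$K_g=L_g=0$. By Lemma \ref{bernstein} on the time interval $[0,h]$, each
$P^\theta_hf$ is $C^1$ and satisfies (\ref{K}) with $s+h$ in place of
$s$. In particular, $F=S_nf$ is $M/\sqrt{\alpha(h)}$-Lipschitz, which
gives the second claim.

Let $F$ be differentiable at $x$, and choose $\theta\in\Theta_n$ with
$F(x)=P^\theta_hf(x)$. The non-negative function $F-P^\theta_hf$ vanishes
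at $x$, so $DF(x)=DP^\theta_hf(x)$. Thus
\[
F^2+\alpha(s+h)|DF|^2\le M^2\quad\mbox{almost everywhere}.
\]
By Jensen's inequality, $\eta_\varepsilon*F$ satisfies the same
inequality everywhere.
\end{proof}

\subsection{Proof of the Gradient Estimate}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose first that $\sigma,b,\varphi$ are smooth. Then
$\varphi\in\mathcal K_0$, because $\alpha(0)=0$. Put $f_0=\varphi$ and
$f_{k+1}=\eta_\varepsilon*S_nf_k$. Lemma \ref{max} and the contraction
property of $S_n$ give
\[
f_n\in\mathcal K_T,\qquad
\|f_n-(S_n)^n\varphi\|_\infty\le n\varepsilon M/\sqrt{\alpha(h)} .
\]
So $f_n$ is $M/\sqrt{\alpha(T)}$-Lipschitz. Let $\varepsilon\to0$ and
then $n\to\infty$. By Lemma \ref{nisio}, $u(T,\cdot)$ is
$M/\sqrt{\alpha(T)}$-Lipschitz, as claimed.

In general, mollify $\sigma,b,\varphi$. This preserves (\textbf{G}) with
the same constants and does not increase $\|\varphi\|_\infty$. By
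(\ref{stab}), the terminal states converge in $L^2$ uniformly in $a$, and
their second moments are uniformly bounded. The mollified $\varphi$
converge boundedly and locally uniformly. So the expectations in
(\ref{control}) converge uniformly in $a$, and the Lipschitz bound passes
to the limit.
\end{proof}

\begin{remark}\rm
If $g=0$, then $H=0$, and (\ref{energy}) holds without the factor
$\frac12$. One may then double $\alpha$ throughout. This removes the
factor $\sqrt2$ from Theorem \ref{main2}, and from Theorem \ref{main1}
in the case $g=0$.
\end{remark}

\renewcommand{\refname}{\large References}
\end{document}
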